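\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\VDloc}{(VD)_{\mathrm{loc}}}
\newcommand{\VDinf}{(VD)_{\infty}}

\title[Gaussian estimates for random walks: a short proof]{Gaussian estimates and Harnack inequalities for random walks: a short proof by Doob transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Murugan and Saloff-Coste. For a symmetric Markov chain with bounded steps on a quasi-geodesic metric measure space, it asserts the equivalence of
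\begin{enumerate}
\item the parabolic Harnack inequality,
\item two-sided Gaussian bounds for the heat kernel,
\item large scale volume doubling together with a Poincar\'e inequality.
\end{enumerate}
The upper bound comes from a single recursive inequality. The lower bound comes from a Doob transform that turns the walk into a chain with finite invariant measure. No Sobolev inequality, Moser or De Giorgi iteration, logarithmic estimate or H\"older estimate is used, and the walk need not be lazy.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof that two properties of a space, volume doubling and the Poincar\'e inequality, characterize Gaussian estimates and the parabolic Harnack inequality for random walks on it. In the generality of metric measure spaces this is the main theorem of Murugan and Saloff-Coste \cite{MS23}. It is restated below as Theorem \ref{t-main}.

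Almost all of the difficulty lies in passing from the geometry to the heat kernel, and above all in the lower bound. We first recall how this step has been carried out before.

\subsection{Diffusions on Riemannian manifolds}
For the heat equation on a manifold the characterization is due to Grigor'yan \cite{Gri91} and Saloff-Coste \cite{Sal92}. Sturm \cite{Stu96} extended it to local Dirichlet spaces. These proofs rest on parabolic iteration schemes. A second route, due to Nash \cite{Nas58} and Fabes and Stroock \cite{FS86}, estimates a weighted integral of the logarithm of the heat kernel, and needs a weighted Poincar\'e inequality. A third route, due to Hebisch and Saloff-Coste \cite{HS01}, deduces the lower bound from the upper bound and elliptic regularity.

The shortest version of the third route known to us is that of Bernicot, Coulhon and Frey \cite{BCF16}. It takes the upper bound from the theory in \cite{BCS15}, obtains the De Giorgi property by elliptic Moser iteration, and converts this property into H\"older continuity of the heat kernel.

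\subsection{Random walks on graphs}
Delmotte \cite{Del99} treated graphs by running Moser's iteration in continuous time and then comparing the discrete and continuous time kernels. Coulhon and Grigor'yan \cite{CG98} proved the upper bound directly in discrete time, and Auscher and Coulhon \cite{AC99} derived lower bounds from elliptic regularity. For Nash's method on graphs, see \cite{Bar17}.

When time is discrete and space is not, the usual Sobolev inequality is false. The proof in \cite{MS23} therefore develops a substitute for it. It goes on to a John--Nirenberg inequality, elliptic and parabolic Moser iterations, an integral maximum principle for the lazy walk, a comparison of the lazy and original kernels, and estimates for Green functions of balls. None of these is needed here.

\subsection{Main results}
Let $(M,d)$ be a metric space with a Borel measure $\mu$. We write $B(x,r)$ for the closed ball, assume that $V(x,r):=\mu(B(x,r))$ is positive and finite for $r>0$, and abbreviate $\mu(dy)$ to $dy$. The mean of $f$ over a ball $B$ is $f_B$.

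The space is \emph{quasi-$b$-geodesic} if there is $C_0\ge1$ such that any $x,y$ are joined by a sequence $x=z_0,\dots,z_l=y$ with $d(z_i,z_{i+1})\le b$ and $\sum_i d(z_i,z_{i+1})\le C_0d(x,y)$. The gradient at scale $s>0$ is defined by
\[
|\nabla f|_s^2(x)=\frac1{V(x,s)}\int_{B(x,s)}(f(y)-f(x))^2\,dy .
\]
We consider three geometric conditions.
\begin{itemize}
\item $\VDloc$: for each $r>0$ there is $C_r$ with $V(x,2r)\le C_rV(x,r)$ for all $x$.
\item $\VDinf$: there are $C,r_0$ with $V(x,2r)\le CV(x,r)$ for all $x$ and all $r\ge r_0$.
\item $(P)_s$: there are $C,r_0$ and $\kappa\ge1$ such that, for all $x$, all $r\ge r_0$ and all measurable $f$ that are bounded on balls,
\[
\int_{B(x,r)}(f-f_{B(x,r)})^2\,d\mu\le Cr^2\int_{B(x,\kappa r)}|\nabla f|_s^2\,d\mu .
\]
\end{itemize}
By truncation and Fatou's lemma, the last inequality extends to all $f$ integrable on $B(x,r)$.

Let $Pf(x)=\int p(x,y)f(y)\,dy$ be a Markov operator whose kernel is measurable and symmetric $\mu\times\mu$-almost everywhere. We assume that, for every $x$ and almost every $y$,
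\begin{equation}\label{e-compat}
\frac{c\,\one_{B(x,h)}(y)}{V(x,h)}\le p(x,y)\le\frac{C\,\one_{B(x,h')}(y)}{V(x,h')} .
\end{equation}
The heat kernel is given by $p_1=p$ and $p_{n+1}(x,y)=\int p_n(x,z)p(y,z)\,dz$. The Gaussian estimates require, for some $C,c,c_3>0$ and all $n\ge2$,
\begin{align}
p_n(x,y)&\le\frac{C}{V(x,\sqrt n)}\,e^{-d(x,y)^2/(Cn)}&&\text{for all }x,y,\tag{$GUE$}\\
p_n(x,y)&\ge\frac{c}{V(x,\sqrt n)}\,e^{-d(x,y)^2/(cn)}&&\text{if }d(x,y)\le c_3n.\tag{$GLE$}
\end{align}

A function $(k,y)\mapsto u_k(y)$ on $\N\times M$ is \emph{caloric} on a set if $u_{k+1}(y)=Pu_k(y)$ at every point $(k,y)$ of that set. Intervals of time are understood to consist of integers. The \emph{parabolic Harnack inequality} holds if there are $\eta\in(0,1)$ and $C_H,s_0>0$ with the following property. If $x\in M$, $s\ge s_0$, and $u\ge0$ is caloric on $[0,4s^2]\times B(x,s/\eta)$, then
\begin{equation}\tag{$PHI$}
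\sup_{[s^2/2,\,s^2]\times B(x,s/2)}u\ \le\ C_H\inf_{[2s^2,\,4s^2]\times B(x,s/2)}u .
\end{equation}
With $s=\eta r$, this is the condition $H(\eta/2,\eta^2/2,\eta^2,2\eta^2,4\eta^2)$ of \cite{MS23}.

\begin{theorem}\label{t-main}
Let $(M,d,\mu)$ be quasi-$b$-geodesic and satisfy $\VDloc$. Let $P$ be a symmetric Markov operator satisfying \eqref{e-compat} with $h'\ge h>b$. The following are equivalent:
\begin{enumerate}[(i)]
\item the parabolic Harnack inequality $(PHI)$;
\item the Gaussian estimates $(GUE)$ and $(GLE)$;
\item the conjunction of $\VDinf$ and $(P)_h$.
\end{enumerate}
\end{theorem}

The statement in \cite{MS23} has two further hypotheses: $M$ has infinite diameter, and $p_2\ge\alpha p_1$ for some $\alpha>0$. We use neither.

The simplification comes from two arguments. For the upper bound, we measure the $L^2$ tails of $p_n(x,\cdot)$ by one number, and bound its value at time $4n$ by its value at time $n$. This yields the diagonal and off-diagonal estimates together.

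For the lower bound, we fix a point $o$ and a scale $\sqrt n$. By averaging in time we produce a function $\phi\asymp e^{-d(o,\cdot)/\sqrt n}$ with $P\phi/\phi=1+O(1/n)$. The Doob transform of $P$ by $\phi$ is comparable to $P$ for times of order $n$, but its invariant measure is finite. Its return density therefore stays bounded below as time passes, while its energy tends to zero. The Poincar\'e inequality then spreads the lower bound from $o$ to the ball $B(o,\sqrt n)$.

We have not met these two arguments in the literature, but their ingredients have a history. Comparing $L^2$ tails at different times is Grigor'yan's idea \cite{Gri97}; see \cite{CGZ05} for discrete time. Nash's proof already works against a weight of finite mass. Ground state transforms are a standard tool for heat kernels \cite{DS84}. Following an initial smoothing period by relaxation to equilibrium is familiar for finite chains \cite{DS96}. Passing from the diagonal to its neighbourhood by a gradient bound is a known device in low dimension \cite{Cou03}. The other steps are short forms of classical arguments, and are credited where they occur.

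\subsection{Guide to the paper}
Sections \ref{s-mg}--\ref{s-mk} contain preliminaries. Sections \ref{s-gub} and \ref{s-glb} prove that (iii) implies (ii). Section \ref{s-phi} proves that (ii) implies (i) and that (i) implies (iii). The only outside results used are the spectral theorem, the Markov property and Hoeffding's inequality for a sum of random signs.

The hypotheses of Theorem \ref{t-main} are in force throughout. The letters $C,c$ denote positive constants that may change from line to line but never depend on points, times, radii or functions. The same applies to the constants implicit in $\asymp$.

\section{Metric geometry}\label{s-mg}

Quasi-geodesicity is used only through the next lemma.

\begin{lemma}[Chains]\label{l-chain}
For all $x,y\in M$ and $m\ge1$ there are points $x=x_0,\dots,x_m=y$ with $d(x_i,x_{i+1})\le b+C_0d(x,y)/m$.
\end{lemma}
\begin{proof}
Take $z_0,\dots,z_l$ as in the definition. Put $\ell_j=\sum_{i<j}d(z_i,z_{i+1})$ and $\ell=\ell_l$. For $1\le i\le m$, let $x_i$ be the last $z_j$ with $\ell_j\le i\ell/m$. This $\ell_j$ is at least $i\ell/m-b$, so consecutive points $x_i$ are at distance at most $b+\ell/m$.
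\end{proof}

By $\VDloc$, balls with fixed radii whose centers are a bounded distance apart have comparable volumes. If $\VDinf$ also holds, doubling is uniform over $r\ge1$. In that case there is $\delta>0$ such that, for all $r\ge1$ and $R>0$,
\begin{equation}\label{e-vd}
V(y,R)\le C\Big(1+\frac{R+d(x,y)}r\Big)^{\delta}V(x,r),
\qquad
\int_M e^{-d(x,y)/r}\,dy\le CV(x,r).
\end{equation}
The second bound follows from the first, since the integral is at most $\sum_{k\ge0}e^{-k}V(x,(k+1)r)$.

\section{Poincar\'e inequalities}\label{s-pi}

We show that the scale of the gradient is irrelevant once it exceeds $b$.

\begin{lemma}\label{l-scale}
If $(P)_t$ holds for some $t>0$, then $(P)_s$ holds for every $s>b$.
\end{lemma}
\begin{proof}
Put $\rho=(s-b)/3$, fix an integer $m\ge C_0t/\rho$, and let $T=ms+t$. Write $G=|\nabla f|_s^2$ and $\bar f(v)=f_{B(v,\rho)}$. If $d(w,v)\le s-\rho$, then $B(v,\rho)\subset B(w,s)$, and Jensen's inequality gives
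\begin{equation}\label{e-sc}
(f(w)-\bar f(v))^2\le CG(w).
\end{equation}
Suppose $d(y,z)\le t$. By Lemma \ref{l-chain} there are points $y=y_0,\dots,y_m=z$ with steps at most $b+\rho=s-2\rho$. Averaging \eqref{e-sc} over $w\in B(y_i,\rho)$, with $v=y_{i+1}$, gives
\[
(\bar f(y_i)-\bar f(y_{i+1}))^2\le CG_{B(y_i,\rho)}\le CG_{B(y,T)} .
\]
Using \eqref{e-sc} with $w=v$ at the two ends, we get $(f(y)-f(z))^2\le C(G(y)+G(z)+G_{B(y,T)})$. Now average over $z\in B(y,t)$ and integrate over $y\in B(x,r)$. By Fubini's theorem and $\VDloc$,
\[
\int_{B(x,r)}|\nabla f|_t^2\,d\mu\le C\int_{B(x,r+T)}|\nabla f|_s^2\,d\mu ,
\]
and the lemma follows.
\end{proof}

\section{Markov kernel and Dirichlet form}\label{s-mk}

The operator $P$ is a contraction on $L^2$ and $L^\infty$, and is self-adjoint on $L^2$. Since $p_n(x,\cdot)=P^{n-1}p(x,\cdot)$, we have
\begin{equation}\label{e-ck}
p_{k+l}(x,y)=\langle p_k(x,\cdot),p_l(y,\cdot)\rangle\qquad\text{for all }x,y\in M\text{ and }k,l\ge1 .
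\end{equation}
In particular $p_n$ is symmetric at every pair of points when $n\ge2$. The probability density $p_n(x,\cdot)$ is bounded by $C/V(x,h')$ and vanishes outside $B(x,nh')$.

Put $h_0=(b+h)/2$, so that $b<h_0<h$. Then
\begin{equation}\label{e-short}
p_n(x,y)\ge\frac{c^n}{V(x,h)}\qquad\text{if }n\ge2\text{ and }d(x,y)\le h_0 .
\end{equation}
To see this, restrict the $n-1$ intermediate points in the integral defining $p_n(x,y)$ to $B(x,h-h_0)$. Every step then has length at most $h$, so \eqref{e-compat} applies to each factor.

We work with the Dirichlet form of $P^2$. Set
\[
\Gamma f(y)=\int (f(z)-f(y))^2p_2(y,z)\,dz,\qquad
\E_*(f)=\norm f_2^2-\norm{Pf}_2^2=\frac12\int\Gamma f\,d\mu .
\]
The numbers $\E_*(P^kf)=\norm{P^k(I-P^2)^{1/2}f}_2^2$, $k\ge0$, are non-increasing, and their sum telescopes to at most $\norm f_2^2$. Hence
\begin{equation}\label{e-energy}
\E_*(P^kf)\le\norm f_2^2/k\qquad(k\ge1).
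\end{equation}
This argument applies to any symmetric Markov operator.

By \eqref{e-short}, $\Gamma f\ge c|\nabla f|_{h_0}^2$. Lemma \ref{l-scale} therefore shows that $(P)_h$ implies, for some $\kappa,r_0\ge2$,
\begin{equation}\label{e-poin}
\int_{B(x,r)}(f-f_{B(x,r)})^2\,d\mu\le Cr^2\int_{B(x,\kappa r)}\Gamma f\,d\mu\qquad(r\ge r_0).
\end{equation}

The last preliminary is the Davies--Gaffney estimate, with Carne's proof \cite{Car85}.

\begin{lemma}\label{l-dg}
If $E,F$ are Borel sets with $d(E,F)\ge R\ge0$, then for $n\ge1$
\[
\norm{\one_EP^n\one_F}_{2\to2}\le2\exp\big(-R^2/(2h'^2n)\big).
\]
\end{lemma}
\begin{proof}
Let $S_n$ be a sum of $n$ independent uniform signs, and let $T_k$ be the Chebyshev polynomial of degree $k$, so that $T_k(\cos\theta)=\cos k\theta$. From $\cos^n\theta=\mathbb E\cos(S_n\theta)$ we get $P^n=\mathbb E\,T_{|S_n|}(P)$. The spectral theorem gives $\norm{T_k(P)}_{2\to2}\le1$. Also $\one_ET_k(P)\one_F=0$ when $kh'<R$. So the norm in question is at most $\mathbb P(|S_n|\ge R/h')$, and Hoeffding's inequality $\mathbb P(|S_n|\ge a)\le2e^{-a^2/(2n)}$ finishes the proof.
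\end{proof}

\section{Gaussian upper bounds}\label{s-gub}

In this section and the next we assume $\VDinf$ and $(P)_h$. For $n\ge1$ and $t\ge0$, let
\[
F_n(x,t)=\Big(\int_{d(x,y)\ge t\sqrt n}p_n(x,y)^2\,dy\Big)^{1/2},\qquad\gamma=\frac1{64h'^2}.
\]
Our goal is the following.

\begin{prop}\label{p-gue}
There is $A>0$ such that, for all $x\in M$, $n\ge1$ and $t\ge0$,
\begin{equation}\label{e-tail}
F_n(x,t)\le Ae^{-\gamma t^2}V(x,\sqrt n)^{-1/2}.
\end{equation}
Moreover, $(GUE)$ holds.
\end{prop}

The Poincar\'e inequality enters through a covering argument, as in \cite{Sal92}.

\begin{lemma}\label{l-cover}
Let $L\ge1$ and $\epsilon>0$. There is $C_{L,\epsilon}$ such that, for all $x\in M$, all $r\ge C_{L,\epsilon}$ and all bounded integrable $f$,
\[
\norm{f}_{L^2(B(x,Lr))}\le\epsilon r\,\E_*(f)^{1/2}+C_{L,\epsilon}V(x,r)^{-1/2}\norm f_1 .
\]
\end{lemma}
\begin{proof}
Let $\theta\in(0,1)$ and suppose $\rho:=\theta r\ge r_0$. Choose a maximal family of points $x_i\in B(x,Lr)$ at mutual distances greater than $\rho$. The balls $B_i=B(x_i,\rho)$ cover $B(x,Lr)$, and the balls $B(x_i,\rho/2)$ are disjoint. By \eqref{e-vd}, the balls $B(x_i,\kappa\rho)$ have overlap bounded independently of $L$ and $\theta$, and $\mu(B_i)\ge c_{L,\theta}V(x,r)$. By \eqref{e-poin},
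\[
\int_{B(x,Lr)}f^2\,d\mu\le\sum_i\Big[\int_{B_i}(f-f_{B_i})^2\,d\mu+\frac1{\mu(B_i)}\Big(\int_{B_i}f\,d\mu\Big)^2\Big]
\le C\theta^2r^2\E_*(f)+\frac{C_{L,\theta}\norm f_1^2}{V(x,r)} .
\]
Take $\theta$ with $C\theta^2\le\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-gue}]
Fix $x$, omit it from the notation, and put
\[
V_n=V(x,\sqrt n),\qquad a_n=\sup_{t\ge0}e^{\gamma t^2}F_n(t).
\]
We must bound $V_na_n^2$. Since $F_n(0)^2\le C/V(x,h')$ and $F_n(t)=0$ for $t>h'\sqrt n$, this quantity is bounded uniformly in $x$ for each fixed $n$.

Let $m\ge12$ and $n=\lfloor m/4\rfloor$. Then $4n\le m\le5n$, and $V_m\le DV_n$ for a constant $D$. Write $p_m(x,\cdot)=P^{m-n}p_n(x,\cdot)$ and split $p_n(x,\cdot)$ at distance $\frac32t\sqrt n$ from $x$. The outer part has norm $F_n(3t/2)$. The inner part lives at distance at least $t\sqrt n/2$ from $\{d(x,\cdot)\ge t\sqrt m\}$. As $m-n\le4n$, Lemma \ref{l-dg} gives
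\begin{equation}\label{e-gain}
F_m(t)\le F_n(3t/2)+2e^{-2\gamma t^2}F_n(0)\le3e^{-2\gamma t^2}a_n .
\end{equation}
The exponent has doubled. Multiplying by the trivial bound $F_m(t)\le F_m(0)$, we obtain
\begin{equation}\label{e-interp}
a_m^2\le3a_nF_m(0).
\end{equation}

To estimate $F_m(0)$, use \eqref{e-gain} outside $B(x,L\sqrt m)$ and Lemma \ref{l-cover} inside. By \eqref{e-energy}, $m\,\E_*(p_m(x,\cdot))\le\frac m{m-n}a_n^2\le4a_n^2$. Thus, for $m\ge C_{L,\epsilon}^2$,
\[
F_m(0)\le(3e^{-2\gamma L^2}+2\epsilon)a_n+C_{L,\epsilon}V_n^{-1/2}.
\]
Fix $L$ and $\epsilon$ so that the coefficient of $a_n$ is at most $1/(6D)$. By \eqref{e-interp}, there are $m_0$ and $C_1$ such that
\[
V_ma_m^2\le\tfrac12V_na_n^2+C_1(V_na_n^2)^{1/2}\qquad(m\ge m_0).
\]
Choose $A\ge2C_1$ with $V_ma_m^2\le A^2$ for all $m<m_0$. By induction the same bound holds for all $m$. This is \eqref{e-tail}.

For $(GUE)$, let $n\ge2$, $k=\lfloor n/2\rfloor$, $l=n-k$ and $t=d(x,y)/(2\sqrt n)$. Every point is at distance at least $t\sqrt n$ from $x$ or from $y$. By \eqref{e-ck} and the Cauchy--Schwarz inequality,
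\[
p_n(x,y)\le F_k(x,t)F_l(y,0)+F_k(x,0)F_l(y,t)
\le\frac{2A^2e^{-\gamma t^2}}{\big(V(x,\sqrt k)V(y,\sqrt l)\big)^{1/2}}
\le\frac{C(1+t)^{\delta}e^{-\gamma t^2}}{V(x,\sqrt n)} .
\]
The last step uses \eqref{e-vd}, and the exponential absorbs the polynomial factor.
\end{proof}

\section{Gaussian lower bounds}\label{s-glb}

We now prove the matching estimate from below.

\begin{prop}\label{p-gle}
Under $\VDinf$ and $(P)_h$, the estimate $(GLE)$ holds.
\end{prop}

\subsection{An almost invariant function}
The function $e^{-d(o,\cdot)/\sqrt n}$ may change by a factor $1+O(n^{-1/2})$ under $P$. An average in time improves this to $1+O(n^{-1})$.

\begin{lemma}\label{l-phi}
There is $C$ with the following property. For every $o\in M$ and every integer $n\ge C$, there is a measurable function $\phi$ such that, everywhere on $M$,
\[
\phi\asymp\psi:=e^{-d(o,\cdot)/\sqrt n},\qquad e^{-C/n}\le\frac{P\phi}{\phi}\le e^{C/n}.
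\]
\end{lemma}
\begin{proof}
We have $\int p_k(x,y)e^{d(x,y)/\sqrt k}\,dy\le C$ for all $x$ and all $k\ge1$. For $k=1$ this is clear from \eqref{e-compat}, and for $k\ge2$ it follows from $(GUE)$ and \eqref{e-vd}. By Jensen's inequality, $\int p_k(x,y)e^{-d(x,y)/\sqrt k}\,dy\ge1/C$. If $1\le k\le n$, the ratio $\psi(y)/\psi(x)$ lies between $e^{-d(x,y)/\sqrt k}$ and $e^{d(x,y)/\sqrt k}$. Hence $P^k\psi\asymp\psi$ for $0\le k\le n$. Now set
\[
\phi=\frac1n\sum_{k=0}^{n-1}P^k\psi .
\]
Then $\phi\asymp\psi$ and $|P\phi-\phi|=|P^n\psi-\psi|/n\le C\phi/n$.
\end{proof}

\subsection{Near diagonal lower bound}

\begin{prop}\label{p-nd}
There are $c>0$ and $\epsilon\in(0,1)$ such that $p_k(o,y)\ge c/V(o,\sqrt k)$ whenever $k\ge2$ and $d(o,y)\le\epsilon\sqrt k$.
\end{prop}
\begin{proof}
Let $n\ge n_0$, where $n_0\ge\max(r_0,h')^2$ is an integer large enough for Lemma \ref{l-phi}. Put $B=B(o,\sqrt n)$ and $V=\mu(B)$, and take $\phi,\psi$ from that lemma.

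\emph{Step 1: the Doob transform.} Define
\[
Qf=\frac{P(\phi f)}{P\phi},\qquad d\pi=\phi\,P\phi\,d\mu,\qquad q(x,y)=\frac{p(x,y)}{P\phi(x)P\phi(y)} .
\]
Then $Q$ is a Markov operator with the symmetric kernel $q$ relative to $\pi$. Its iterated kernels $q_k$ satisfy \eqref{e-ck} in $L^2(\pi)$, whose norm we denote by $\norm\cdot_\pi$. Since $d\pi\asymp\psi^2d\mu$, \eqref{e-vd} gives
\[
\pi(B)\asymp\pi(M)\asymp V .
\]
The integrals defining $\phi(x)\phi(y)q_k(x,y)$ and $p_k(x,y)$ differ only by a factor $\phi/P\phi$ at each of the $k+1$ points of the path. Therefore
\begin{equation}\label{e-compare}
e^{-Ck/n}p_k(x,y)\le\phi(x)\phi(y)q_k(x,y)\le e^{Ck/n}p_k(x,y).
\end{equation}
For $y\in B$ put $g_y=q_n(y,\cdot)$, and for $L\ge1$ put $B_L=B(o,L\sqrt n)$. By \eqref{e-compare}, $g_y^2\,d\pi\le Cp_n(y,\cdot)^2\,d\mu$. So \eqref{e-tail} yields
\begin{equation}\label{e-g}
\norm{g_y}_\pi\le CV^{-1/2},\qquad\norm{g_y\one_{M\setminus B_L}}_\pi\le Ce^{-\gamma(L-1)^2}V^{-1/2}.
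\end{equation}

\emph{Step 2: the kernel becomes nearly constant on $B$.} Let $k\ge3n$ and $f=q_{k-n}(o,\cdot)=Q^{k-2n}g_o$. This is a bounded probability density for $\pi$. By \eqref{e-g}, and by \eqref{e-energy} applied to $Q$,
\[
\norm f_\pi^2\le\frac CV,\qquad
\iint(f(y)-f(z))^2q_2(y,z)\,\pi(dy)\,\pi(dz)\le\frac C{kV} .
\]
By \eqref{e-compare}, $q_2(y,z)\,\pi(dy)\,\pi(dz)\asymp p_2(y,z)\psi(y)\psi(z)\,dy\,dz$. On $B(o,\kappa L\sqrt n+2h')$ we have $\psi\ge e^{-\kappa L-2}$. Hence $\int_{B_{\kappa L}}\Gamma f\,d\mu\le C_L/(kV)$.

Let $a$ be the $\pi$-mean of $f$ over $B_L$. The mean minimizes the square deviation and $\pi\le C\mu$, so \eqref{e-poin} gives
\[
\norm{(f-a)\one_{B_L}}_\pi^2\le C\int_{B_L}(f-f_{B_L})^2\,d\mu\le\frac{C_L\,n}{kV} .
\]
Also $0\le a\le1/\pi(B)$, so $\norm{f-a}_\pi\le CV^{-1/2}$ with $C$ independent of $L$. For $y\in B$ we have $q_k(o,y)-a=\int(f-a)g_y\,d\pi$. Splitting this integral between $B_L$ and its complement and using \eqref{e-g}, we get
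\[
|q_k(o,y)-a|\le\frac1V\Big(C_L\sqrt{n/k}+Ce^{-\gamma(L-1)^2}\Big).
\]
Choose first $L$ and then an integer $N\ge3$, both independent of $o$ and $n$, so that the right side is at most $1/(4\pi(M))$ for $k\ge Nn$. Then
\begin{equation}\label{e-osc}
\sup_Bq_k(o,\cdot)-\inf_Bq_k(o,\cdot)\le\frac1{2\pi(M)}\qquad(k\ge Nn).
\end{equation}

\emph{Step 3: conclusion.} For even $k$, the Cauchy--Schwarz inequality gives
\[
q_k(o,o)=\norm{q_{k/2}(o,\cdot)}_\pi^2\ge1/\pi(M).
\]
For odd $k$, the number $q_{k+1}(o,o)\ge1/\pi(M)$ is an average of $q_k(o,\cdot)$ over $B(o,h')\subset B$. In both cases $\sup_Bq_k(o,\cdot)\ge1/\pi(M)$. By \eqref{e-osc} and \eqref{e-compare},
\[
p_k(o,y)\ge ce^{-Ck/n}/V(o,\sqrt n)\qquad(y\in B,\ k\ge Nn).
\]
Given $k\ge Nn_0$, apply this with $n=\lfloor k/N\rfloor\ge k/(2N)$. It proves the claim for $d(o,y)\le\sqrt{k/(2N)}$. The times $2\le k<Nn_0$ are covered by \eqref{e-short} once $\epsilon\le h_0/\sqrt{Nn_0}$.
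\end{proof}

\begin{remark}
The transform is needed in Step 3. For $P$ itself, the return density $p_k(o,o)$ decays with $k$, and in high dimension it decays too fast to dominate the bound on the oscillation. For $Q$ it does not decay below $1/\pi(M)$. The price is the factor $e^{-Ck/n}$, which is bounded below for the times we use.
\end{remark}

\subsection{Off-diagonal lower bounds}
What remains is the usual chaining argument; compare \cite{FS86,Del99}.

\begin{proof}[Proof of Proposition \ref{p-gle}]
Write $d=d(x,y)$. By Proposition \ref{p-nd} we may assume that $\epsilon\sqrt n<d\le c_3n$, where $c_3$ is still to be chosen. Fix $\Lambda=72C_0^2/\epsilon^2$ and set
\[
m=\lceil\Lambda d^2/n\rceil\le2\Lambda d^2/n,\qquad k=\lfloor n/m\rfloor,\qquad\rho=\epsilon\sqrt k/3 .
\]
Since $n/m\ge1/(2\Lambda c_3^2)$, a small $c_3$ ensures that $k\ge2$ and $\rho\ge\max(1,2b)$. Also $C_0d/m\le C_0\sqrt{2k/\Lambda}=\rho/2$. So Lemma \ref{l-chain} gives points $x=x_0,\dots,x_m=y$ with steps at most $\rho$.

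Let $B_i=B(x_i,\rho)$. If $w\in B_i$ and $w'\in B_{i+1}$, then $d(w,w')\le\epsilon\sqrt k$. By Proposition \ref{p-nd} and \eqref{e-vd}, there is $c\in(0,1)$ with $p_l(w,w')\ge c/\mu(B_i)$ for $l\in\{k,k+1\}$. Write $n$ as a sum of $m$ terms equal to $k$ or $k+1$, apply \eqref{e-ck} repeatedly, and restrict the intermediate points to $B_1,\dots,B_{m-1}$. This gives
\[
p_n(x,y)\ge\frac{c^m}{\mu(B_0)}\ge\frac{c^{2\Lambda d^2/n}}{V(x,\sqrt n)} .\qedhere
\]
\end{proof}

\section{Parabolic Harnack inequality}\label{s-phi}

In this section we close the cycle of implications. For a ball $B$, let $P_Bf=\one_BP(\one_Bf)$ be the operator of the walk killed on leaving $B$.

\subsection{Gaussian estimates imply the parabolic Harnack inequality}
We follow the balayage method of \cite{Del99}; see also \cite{BH09}.

\begin{prop}\label{p-phi}
The estimates $(GUE)$ and $(GLE)$ imply $(PHI)$.
\end{prop}

\begin{lemma}\label{l-killed}
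Assume $(GUE)$ and $(GLE)$. There are $\eta\in(0,1)$ and $s_0>4h'$ for which the following holds. Let $s\ge s_0$, $B=B(x,s/\eta)$ and $B'=B(x,s)$. Let $g\ge0$ vanish outside $B'$, and put $\bar g=g_{B'}\in[0,\infty]$.
\begin{enumerate}[(a)]
\item If $y\in B'$ and $s^2\le k\le4s^2$, then $P_B^kg(y)\ge c\bar g$.
\item If $y\in B(x,s/2)$ and $k\ge s^2/2$, then $P_B^kg(y)\le C\bar g$. The same bound holds for all $k\ge0$ if $g$ vanishes on $B(x,3s/4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating $(GLE)$ over $B(x,4\sqrt n)$ gives $V(x,4\sqrt n)\le CV(x,\sqrt n)$ for large $n$. So $\VDinf$ and \eqref{e-vd} hold. By monotone convergence we may assume that $g$ is bounded.

Let $z\in B'$, $w\in M$ and $j\ge2$ satisfy $j+d(z,w)^2\ge s^2/16$. By \eqref{e-vd}, $V(x,s)/V(z,\sqrt j)\le C(1+d(z,w)^2/j)^{\delta/2}$. Hence $(GUE)$ gives
\begin{equation}\label{e-far}
p_j(z,w)\le\frac C{V(x,s)}\,e^{-d(z,w)^2/(Cj)} .
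\end{equation}
Since $P_B^kg\le P^kg$, this proves (b) for $k\ge2$. In the remaining case $k\le1$, the function $g$ vanishes on $B(y,h')$, so $P^kg(y)=0$.

For (a), $(GLE)$ gives $P^kg(y)\ge c_1\bar g$ for large $s$, with $c_1$ independent of $\eta$. Let $\eta\le1/2$, and let $\tau$ be the first time the walk $(X_j)$ is outside $B$. By the Markov property and \eqref{e-far},
\[
P^kg(y)-P_B^kg(y)=\mathbb E_y\big[P^{k-\tau}g(X_\tau);\,\tau\le k\big]
\le\sup_{j\le k,\ w\notin B}P^jg(w)\le Ce^{-(1/\eta-1)^2/(4C)}\bar g .
\]
Here again the terms with $j\le1$ vanish. For small $\eta$ the right side is at most $c_1\bar g/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-phi}]
Keep the notation of Lemma \ref{l-killed}, and let $u\ge0$ be caloric on $[0,4s^2]\times B$. For $1\le k\le4s^2$ define
\[
v_0=\one_{B'}u_0,\qquad v_k=\one_{B'}u_k+\one_{B\setminus B'}Pv_{k-1}.
\]
By induction $0\le v_k\le u_k$, and $v_k=u_k$ on $B'$. Put $g_0=v_0$ and
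\[
g_k=v_k-P_Bv_{k-1}=\one_{B'}P(u_{k-1}-v_{k-1})\ge0\qquad(k\ge1).
\]
For $k\ge1$, the function $g_k$ vanishes on $B(x,s-h')\supset B(x,3s/4)$, because $u_{k-1}-v_{k-1}$ vanishes on $B'$. Iterating $v_k=P_Bv_{k-1}+g_k$ gives
\[
u_k=\sum_{j=0}^kP_B^{k-j}g_j\qquad\text{on }B' .
\]
Let $S=\sum_{0\le j\le s^2}\bar g_j$ and $y\in B(x,s/2)$. If $s^2/2\le k\le s^2$, Lemma \ref{l-killed}(b) gives $u_k(y)\le CS$. If $2s^2\le k\le4s^2$, keep only the terms with $j\le s^2$; Lemma \ref{l-killed}(a) then gives $u_k(y)\ge cS$. Together these prove $(PHI)$.
\end{proof}

\subsection{Necessity of volume doubling and the Poincar\'e inequality}
The use of a reflected walk below goes back to Kusuoka and Stroock \cite{KS87}, and appears in \cite{Sal92,Del99,MS23}. We apply the Harnack inequality to it directly, which avoids any kernel estimate.

\begin{prop}\label{p-nec}
The inequality $(PHI)$ implies $\VDinf$ and $(P)_h$.
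\end{prop}
\begin{proof}
Let $n$ be a large integer, $\rho=\sqrt n/\eta$ and $B=B(x,\rho)$. If $u\ge0$ is caloric on $\N\times B$, then $(PHI)$ with $s=\sqrt n$ gives
\begin{equation}\label{e-H}
u_n(x)\le C_Hu_k(y)\qquad(2n\le k\le4n,\ y\in B(x,\sqrt n/2)).
\end{equation}

\emph{Volume doubling.} Let $u_k=1$ for $k<n$ and $u_k=P_B^{k-n}\one_B$ for $k\ge n$. This function is caloric on $\N\times B$, so $1\le C_Hu_{2n}(x)\le C_HP^n\one_B(x)$. Next apply \eqref{e-H} to the caloric function $P^k\one_B$, with $n$ replaced in turn by $n,4n,\dots,4^ln$. We obtain
\[
P^{4^{l+1}n}\one_B\ge C_H^{-l-2}\qquad\text{on }B(x,2^{l-1}\sqrt n).
\]
Fix $l$ with $2^{l-1}\ge4/\eta$ and integrate. Since $P$ preserves $\mu$, we get $V(x,4\rho)\le C_H^{l+2}V(x,\rho)$. Every large $r$ lies in $[\rho,2\rho]$ for some such $\rho$, so $\VDinf$ holds.

\emph{Poincar\'e inequality.} Let $D=B(x,\rho+h')$. For functions on $D$ define
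\[
Rg(y)=g(y)+\int_D(g(z)-g(y))p(y,z)\,dz .
\]
This is a symmetric Markov operator on $D$, and $Rg=Pg$ on $B$. So for bounded $g\ge0$ the function $R^kg$, extended by zero, is caloric on $\N\times B$.

Let $f$ be bounded on $D$ and put $a=R^nf(x)$. For $y\in B(x,\sqrt n/2)$, apply Jensen's inequality and then \eqref{e-H} with $g=(f-f(y))^2$:
\[
(a-f(y))^2\le R^ng(x)\le C_HR^{2n}g(y)=C_H\int_D(f(z)-f(y))^2R^{2n}(y,dz).
\]
Integrate in $y$. Since $1-\lambda^{2n}\le2n(1-\lambda)$ on $[-1,1]$, the spectral theorem in $L^2(D)$ gives
\begin{align*}
\int_{B(x,\sqrt n/2)}(f-a)^2\,d\mu&\le2C_H\langle(I-R^{2n})f,f\rangle\le4C_Hn\langle(I-R)f,f\rangle\\
&=2C_Hn\int_D\int_D(f(y)-f(z))^2p(y,z)\,dz\,dy\le Cn\int_D|\nabla f|_{h'}^2\,d\mu .
\end{align*}
Given a large radius $r$, take $n=\lceil4r^2\rceil$. As the mean minimizes the square deviation, this proves $(P)_{h'}$. Lemma \ref{l-scale} then gives $(P)_h$.
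\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Propositions \ref{p-gue} and \ref{p-gle} show that (iii) implies (ii). Proposition \ref{p-phi} shows that (ii) implies (i). Proposition \ref{p-nec} shows that (i) implies (iii).
\end{proof}

\begin{thebibliography}{BCF16}

\bibitem[AC99]{AC99} P. Auscher and T. Coulhon, \emph{Gaussian lower bounds for random walks from elliptic regularity}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{35} (1999), 605--630.

\bibitem[Bar17]{Bar17} M. T. Barlow, \emph{Random walks and heat kernels on graphs}, Cambridge University Press, 2017.

\bibitem[BH09]{BH09} M. T. Barlow and B. M. Hambly, \emph{Parabolic Harnack inequality and local limit theorem for percolation clusters}, Electron. J. Probab. \textbf{14} (2009); arXiv:0810.2467.

\bibitem[BCF16]{BCF16} F. Bernicot, T. Coulhon and D. Frey, \emph{Gaussian heat kernel bounds through elliptic Moser iteration}, J. Math. Pures Appl. \textbf{106} (2016), 995--1037; arXiv:1407.3906.

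\bibitem[BCS15]{BCS15} S. Boutayeb, T. Coulhon and A. Sikora, \emph{A new approach to pointwise heat kernel upper bounds on doubling metric measure spaces}, Adv. Math. \textbf{270} (2015), 302--374; arXiv:1311.0367.

\bibitem[Car85]{Car85} T. K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math. \textbf{109} (1985), 399--405.

\bibitem[Cou03]{Cou03} T. Coulhon, \emph{Off-diagonal heat kernel lower bounds without Poincar\'e}, J. London Math. Soc. \textbf{68} (2003), 795--816.

\bibitem[CG98]{CG98} T. Coulhon and A. Grigor'yan, \emph{Random walks on graphs with regular volume growth}, Geom. Funct. Anal. \textbf{8} (1998), 656--701.

\bibitem[CGZ05]{CGZ05} T. Coulhon, A. Grigor'yan and F. Zucca, \emph{The discrete integral maximum principle and its applications}, Tohoku Math. J. \textbf{57} (2005), 559--587.

\bibitem[DS84]{DS84} E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. \textbf{59} (1984), 335--395.

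\bibitem[Del99]{Del99} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana \textbf{15} (1999), 181--232.

\bibitem[DS96]{DS96} P. Diaconis and L. Saloff-Coste, \emph{Nash inequalities for finite Markov chains}, J. Theoret. Probab. \textbf{9} (1996), 459--510.

\bibitem[FS86]{FS86} E. B. Fabes and D. W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. \textbf{96} (1986), 327--338.

\bibitem[Gri91]{Gri91} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. \textbf{182} (1991), 55--87.

\bibitem[Gri97]{Gri97} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. \textbf{45} (1997), 33--52.

\bibitem[HS01]{HS01} W. Hebisch and L. Saloff-Coste, \emph{On the relation between elliptic and parabolic Harnack inequalities}, Ann. Inst. Fourier \textbf{51} (2001), 1437--1481.

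\bibitem[KS87]{KS87} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus, III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 391--442.

\bibitem[MS23]{MS23} M. Murugan and L. Saloff-Coste, \emph{Harnack inequalities and Gaussian estimates for random walks on metric measure spaces}, Electron. J. Probab. \textbf{28} (2023), 1--81; arXiv:1506.07539.

\bibitem[Nas58]{Nas58} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[Sal92]{Sal92} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

\bibitem[Stu96]{Stu96} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces, III. The parabolic Harnack inequality}, J. Math. Pures Appl. \textbf{75} (1996), 273--297.

\end{thebibliography}

\end{document}
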